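# Sharp scaling transition of precursor domain walls in an expanding universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Just after a discrete symmetry breaks, the future domain walls (DWs) are the zeros of a linear tachyonic field. For a scale factor $a\propto t^\alpha$, numerical work in one and two space dimensions found that the separation of these precursor DWs grows as $L\sim t^\kappa$, with $\kappa(\alpha)$ a smooth function. We solve the problem analytically in every dimension and show that $\kappa=\max(1/2,\alpha)$ exactly. The transition is therefore sharp, and radiation domination lies at the critical point, where $L^2\simeq(2t/m)\ln t$. The rounding seen numerically is accounted for by a dimension-independent finite-time crossover, whose width shrinks as $1/\ln t$. These results follow from a law that holds for any slowly varying expansion history and tachyonic mass, in vacuum or thermal states. We also obtain the decay of biased networks and the distribution of wall velocities, which fixes the parameters of the velocity-one-scale model.

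## I. Introduction

Networks of domain walls (DWs) are among the sources proposed for the nanohertz gravitational wave signal seen by pulsar timing arrays [1]. They appear when a discrete symmetry breaks spontaneously [2], and their cosmological imprint depends on how quickly their area is diluted. Most of what is known about this dilution comes from simulations.

The earliest stage is more tractable. At weak coupling the field stays linear for some time after it becomes tachyonic, and its zeros, called precursor DWs, already form a network. In flat spacetime their separation grows as $L\sim t^{1/2}$ [3–6]. Pujolàs and Zahariade [6] argued that for $a\propto t^\alpha$ this law should give way, near $\alpha=1/2$, to a DW gas with $L\propto a$. Their argument does not decide whether the change is abrupt or gradual.

Mukhopadhyay, Pujolàs and Zahariade [7] studied this question numerically in $d=1$ and $d=2$ space dimensions. Writing $L\sim t^\kappa$, they reported a smooth transition, fitted by

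$$
\kappa_{\rm fit}(\alpha)=\tfrac12\left[1+(2\alpha)^n\right]^{1/n},\tag{1}
$$

with $n=5.55$ for $d=1$ and $n=4.35$ for $d=2$. They extrapolated to $\kappa\sim0.6$ for radiation domination in $d=3$, and left open the thermal case and the distribution of wall velocities.

Here we prove that, in every dimension,

$$
\kappa(\alpha)=\max\left(\tfrac12,\alpha\right),\tag{2}
$$

with a logarithmic correction at $\alpha=1/2$. This confirms the two regimes anticipated in Ref. [6] and corrects the conclusion of Ref. [7] that they join smoothly. We also derive the finite-time exponent uniformly across the transition, and we settle the two open questions within the linear theory.

Several ingredients have precedents. Gaussian approximations to the amplified spectrum are standard for flat-space quenches [3,8]. Quenches in expanding backgrounds were studied in Refs. [9,10], with emphasis on the dependence on the quench rate and on the nonlinear regime. After a change of variables, our mode equation becomes a wave equation with time-dependent damping. For such equations Wirth and Reissig identified a diffusive and an overdamped regime, according to whether the inverse damping is integrable [11]. The same mechanism operates here. We need two-sided estimates for a homogeneous random field that remain uniform at the threshold, and we derive them from scratch.

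Section II defines the model and the wall density, and Sec. III states the estimates on the mode functions. The scaling laws are presented in Sec. IV. Velocities and the velocity-one-scale (VOS) model are treated in Sec. V, and Sec. VI concludes. The proofs of the estimates are in the appendices.

## II. Domain walls in an expanding background

We use the metric $ds^2=dt^2-a^2d\mathbf x^2$ in $d\ge1$ space dimensions, in the continuum and in infinite volume. When the stabilizing self-interaction is dropped, the Fourier modes of a real scalar obey

$$
\ddot\phi_k+dH\dot\phi_k+\left[\frac{k^2}{a^2}+m^2(t)\right]\phi_k=0,\qquad H=\frac{\dot a}{a}.\tag{3}
$$

The model of Ref. [7], which we call the reference model, is

$$
a\propto t^\alpha,\qquad m^2(t)=-m^2\tanh\frac{t-t_{\rm pt}}{\tau},\tag{4}
$$

with the field in its instantaneous vacuum at a time $0<t_0<t_{\rm pt}$. We work under two more general assumptions.

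**(i) Background.** The scale factor is positive and $C^1$, and $m^2(t)$ is piecewise continuous. At late times $m^2(t)=-M(t)^2$, where $M>0$ is $C^1$ and

$$
H/M\to0,\qquad \dot M/M^2\to0 .\tag{5}
$$

**(ii) State.** The state is Gaussian, homogeneous and isotropic, with zero mean. At $t_0$ the symmetrized covariance matrix of $(\phi_k,\dot\phi_k)$ is continuous and polynomially bounded in $k$. As $k\to0$ it equals a positive definite matrix plus $O(k^2)$.

The vacuum has covariance ${\rm diag}(\omega_k^{-1},\omega_k)/2a^d(t_0)$, with $\omega_k^2=k^2/a^2(t_0)+m^2(t_0)$. A thermal state has the same covariance multiplied by $\coth(\omega_k/2T)$. Both satisfy (ii) when $m^2(t_0)>0$.

Evolution over a finite interval is an invertible matrix analytic in $k^2$. By Grönwall's inequality it changes $(1+k^2/a^2)|\phi_k|^2+|\dot\phi_k|^2$ by at most a $k$-independent factor. Hence (ii) holds at any later time, with a bound $C(1+k^2)^p$ whose exponent $p\ge0$ does not depend on that time.

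The Wigner function of a Gaussian state is positive. We may therefore treat $\phi$ as a classical Gaussian field obeying Eq. (3), with power spectrum $P(k,t)$. As in Refs. [4–7], we remove spurious zeros by keeping only the unstable modes,

$$
k\le K(t)\equiv aM .
$$

Let an overline denote the average over these modes with weight $P\,d^dk$, and define

$$
L^2\equiv\frac{d\,a^2}{\overline{k^2}},\qquad 
\chi\equiv\frac d2\,\frac{\overline{k^4}-\big(\overline{k^2}\big)^2}{\big(\overline{k^2}\big)^2}.\tag{6}
$$

The shape parameter $\chi$ equals $1$ for a spectrum that is Gaussian in $k$.

The Kac–Rice formula [12] gives the wall area per physical volume as $\mu=\langle\delta(\phi)|\nabla\phi|/a\rangle$. At any point $\nabla\phi$ is independent of $\phi$. If $\sigma^2=\langle\phi^2\rangle$, each component of $\nabla\phi/a$ has variance $\sigma^2/L^2$. Thus

$$
\mu=\frac{C_d}{L},\qquad C_d=\frac{\Gamma\!\left(\frac{d+1}2\right)}{\sqrt\pi\,\Gamma\!\left(\frac d2\right)} .\tag{7}
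$$

For $d=1$ this is the kink number density. The lattice estimator of Ref. [7] counts crossings along the $d$ axes and has the continuum limit $d/(\pi L)$. In either case the problem is to determine $L(t)$.

## III. Mode functions

The answer is easy to guess. A long-wavelength mode grows at the rate $\sqrt{M^2-k^2/a^2}\simeq M-k^2/(2Ma^2)$. Its power relative to the zero mode should then be $e^{-k^2D}$, where

$$
D(t)=\int_{t_1}^t\frac{dt'}{M(t')\,a^2(t')} .\tag{8}
$$

To turn this guess into a proof we must control the errors over the whole band, including the modes that become unstable late.

Set $\epsilon=1/[102(d+p+5)]$ and choose $t_1$ so that $d|H|/M+|\dot M|/M^2\le\epsilon$ for $t\ge t_1$. Rescale the comoving coordinates so that $K(t_1)=1$. We use $N=\int_{t_1}^tM\,dt'$ as time, and a prime denotes $d/dN$. Since $1/M$ grows at most linearly, $N\to\infty$.

With $x=k/K$, Eq. (3) becomes

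$$
\phi_k''+\nu\phi_k'+(x^2-1)\phi_k=0,\qquad \nu=\frac{dH}{M}+\frac{\dot M}{M^2}.\tag{9}
$$

Both $|\nu|$ and $|K'/K|$ are at most $\epsilon$ and tend to zero. Also $D'=K^{-2}$.

Let $g$ be the $k=0$ solution with $g(0)=g'(0)=1$, and write $\phi_k=gf$. Then

$$
f''+Bf'+x^2f=0,\qquad B=\nu+2g'/g .\tag{10}
$$

The real and imaginary parts obey the same equation, so we take $f$ real. Its initial data are $(f_0,f_1)=(f,f')_{N=0}$, and we put $Y=|f_0|+|f_1|$. Define

$$
\begin{gathered}
b=e^{-\int_0^NB\,ds},\qquad z=f_0+f_1\int_0^\infty b\,ds,\qquad \Delta=1+D,\\
\rho'+B\rho=K^{-2},\quad\rho(0)=0,\qquad R=\int_0^N\rho\,ds,\qquad D_4=\int_0^NK^{-4}ds .
\end{gathered}\tag{11}
$$

Appendix A shows that $2K^2\rho\to1$ and that, for all $N\ge0$ and $0<k\le K$,

$$
|f|\le CYW,\tag{12}
$$

$$
\big|f-z\,e^{-k^2R}\big|\le CY\left(e^{-N}+k^2+k^4D_4\right)W,\tag{13}
$$

$$
\big|f'+k^2\rho f\big|\le CY\left[(1+k^2)e^{-N}+x^4\right]W .\tag{14}
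$$

Here $C$ depends only on $d$ and $p$, and the weight $W(k,N)$ satisfies

$$
C^{-1}e^{-k^2R}\le W\le C\,(1+k^2\Delta)^{-(d+p+5)/2}.\tag{15}
$$

The same bounds hold, with other constants, if the cutoff is any fixed multiple of $K$. The scaling laws below are therefore insensitive to its position.

## IV. Results

### A. General scaling law

Integrating Eqs. (12)–(15) over $k$, as done in Appendix B, gives the following statements under assumptions (i) and (ii).

*If $D\to\infty$, the network coarsens universally:*

$$
L^2=2a^2D\,[1+o(1)],\qquad\chi\to1 .\tag{16}
$$

*If $D$ stays bounded, it freezes in comoving coordinates:*

$$
L/a\to\xi_\infty\in(0,\infty),\qquad\chi\to\chi_\infty\in(0,\infty).\tag{17}
$$

*If $a$ and $M$ are nondecreasing after $t_1$, then in both cases, for $N\ge N_0$,*

$$
L^2=2a^2\,[D+O(1)],\qquad\chi=1+O(1/\Delta).\tag{18}
$$

The constants in Eq. (18), including $N_0$, depend only on $d$, $p$ and the bounds in (ii) for the data $(f_0,f_1)$.

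*In all cases,*

$$
\dot L=HL+\frac{\chi}{ML}\,[1+o(1)] .\tag{19}
$$

The law (16) contains no trace of the dimension, the quench or the temperature. The amplitude $\xi_\infty$, by contrast, remembers the state. Heating the vacuum multiplies the frozen spectrum by $\coth(\omega_k/2T)$. This factor is strictly decreasing in $k$, so it strictly lowers $\overline{k^2}$ and raises $\xi_\infty$.

### B. Power-law expansion

Take $a\propto t^\alpha$ and $M\to m$, as in the reference model. The integral (8) diverges exactly when $\alpha\le1/2$, and

$$
L^2\simeq
\begin{cases}
\dfrac{2t}{(1-2\alpha)\,m}, & \alpha<1/2,\\[3mm]
\dfrac{2t}{m}\ln\dfrac{t}{t_{\rm pt}}, & \alpha=1/2,\\[3mm]
\xi_\infty^2\,a^2, & \alpha>1/2 .
\end{cases}\tag{20}
$$

This proves Eq. (2). It also covers a thermal initial state and a thermal mass $M^2=m^2(1-T^2/T_c^2)$ with $T\propto1/a$ and $\alpha>0$.

For $d=1$ and $\alpha=0$ we get $\mu\simeq\pi^{-1}\sqrt{m/2t}\approx0.225\sqrt{m/t}$, in agreement with the coefficient $0.22$ found in Ref. [4]. For radiation domination in three dimensions,

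$$
\mu\simeq\frac1\pi\sqrt{\frac{2m}{t\,\ln(t/t_{\rm pt})}} ,\tag{21}
$$

so the exponent there is $1/2$ rather than $0.6$.

A running mass $M\propto t^\beta$ satisfies Eq. (5) for every $\beta>-1$. It gives

$$
\kappa=\max\left(\alpha,\frac{1-\beta}2\right),\tag{22}
$$

with $L^2\simeq(2t/M)\ln t$ on the critical line $2\alpha+\beta=1$.

### C. Finite-time crossover

A computation of finite duration measures the local slope $\kappa_{\rm loc}=t\dot L/L$. For the reference model, Appendix B gives

$$
L^2=\frac{2t}{m}\,\frac{1-(t_{\rm pt}/t)^{1-2\alpha}}{1-2\alpha}+O(t^{2\alpha}),\tag{23}
$$

$$
\kappa_{\rm loc}=\alpha+\frac{\frac12-\alpha}{1-(t_{\rm pt}/t)^{1-2\alpha}}\left[1+O(1/\Delta)\right].\tag{24}
$$

The errors are uniform in $\alpha\in[0,1]$, and the formulas are understood by continuity at $\alpha=1/2$.

Now let $t\to\infty$ at fixed $y=(1-2\alpha)\ln(t/t_{\rm pt})$. Then $\Delta$ is of order $\ln t$, and

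$$
\left(\kappa_{\rm loc}-\tfrac12\right)\ln\frac t{t_{\rm pt}}\;\longrightarrow\;\frac{y}{2\,(e^y-1)} .\tag{25}
$$

At finite time the corner of Eq. (2) is thus rounded over a width of order $1/\ln t$. At $\alpha=1/2$ the slope exceeds its limit by $1/[2\ln(t/t_{\rm pt})]$ to leading order. The crossover function does not depend on $d$, which explains the similarity between $d=1$ and $d=2$ noticed in Ref. [7].

The runs of Ref. [7] extend to $t/t_{\rm pt}$ of order $10^3$. Table I compares their fits with the leading term of Eq. (24) at that time.

**Table I.** Values of the closed formulas (24), (1) and (2).

| $\alpha$ | 0.1 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.9 |
|---|---|---|---|---|---|---|---|
| Eq. (24), $t/t_{\rm pt}=10^3$ | 0.502 | 0.513 | 0.534 | 0.572 | 0.634 | 0.713 | 0.902 |
| Fit of Ref. [7], $d=1$ | 0.500 | 0.505 | 0.523 | 0.567 | 0.634 | 0.718 | 0.906 |
| Fit of Ref. [7], $d=2$ | 0.500 | 0.512 | 0.538 | 0.586 | 0.654 | 0.734 | 0.916 |
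| $t\to\infty$ | 0.5 | 0.5 | 0.5 | 0.5 | 0.6 | 0.7 | 0.9 |

The differences are about $0.01$ or less for $d=1$ and about $0.02$ or less for $d=2$. This is a leading-order comparison, since our error constants are not optimized for times this short.

### D. Biased networks

Suppose the field also has a homogeneous mean $\bar\phi(t)$. The mean solves Eq. (3) with $k=0$, so $\bar\phi/g$ tends to a constant $\bar z$. We assume $\bar z\neq0$, which excludes only the purely decaying solution.

The Kac–Rice formula acquires a factor $e^{-\bar\phi^2/2\sigma^2}$. When $D\to\infty$, Eq. (B3) below gives $\sigma^2\simeq g^2S_0(4\pi D)^{-d/2}$, where $S_0$ is the variance of $z$ at $k=0$. Hence

$$
\mu=\frac{C_d}{L}\exp\left\{-\frac{\bar z^2}{2S_0}(4\pi D)^{d/2}\,[1+o(1)]\right\}.\tag{26}
$$

For constant $M$ and $\alpha=0$ this is the flat-space law of Ref. [6]. With expansion, the exponent grows as $t^{(1-2\alpha)d/2}$ for $\alpha<1/2$, and only as $(\ln t)^{d/2}$ in radiation domination.

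For $\alpha>1/2$ the ratio $\bar\phi/\sigma$ has a finite limit. A population bias then reduces the density by a constant factor and never removes the precursor network.

## V. VOS model

The physical normal velocity of a wall is $v=-a\dot\phi/|\nabla\phi|$. Here $\phi$ and $\dot\phi$ are both restricted to the modes that are unstable at the given instant, and their joint law is the Wigner distribution.

By isotropy, $\nabla\phi$ is independent of $(\phi,\dot\phi)$ at the same point. Conditionally on $\phi=0$, the derivative $\dot\phi$ is a centered Gaussian with variance

$$
\sigma_*^2=\langle\dot\phi^2\rangle-\langle\phi\dot\phi\rangle^2/\sigma^2 .
$$

Weighting by wall area gives $u=|\nabla\phi|L/(a\sigma)$ a density proportional to $u^de^{-u^2/2}$. The density of $v$ is then proportional to $\int_0^\infty du\,u^{d+1}e^{-u^2(1+v^2/v_0^2)/2}$, that is,

$$
\mathcal P(v)=\frac{\Gamma\!\left(\frac{d+2}2\right)}{\sqrt\pi\,\Gamma\!\left(\frac{d+1}2\right)v_0}\left(1+\frac{v^2}{v_0^2}\right)^{-(d+2)/2},\qquad v_0=\frac{\sigma_*L}{\sigma}.\tag{27}
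$$

This shape is known from the Gaussian closure approximation in phase ordering [13]. Here it is exact, and Appendix B determines its scale:

$$
v_0=\sqrt{\frac{d\chi}{2}}\;\frac{1}{ML}\,[1+o(1)] .\tag{28}
$$

The root-mean-square velocity is $v_0/\sqrt{d-1}$ for $d\ge2$. For kinks it diverges, and $v_0$ is the mean speed.

The VOS equations [14] proposed for precursors in Refs. [6,7] are

$$
\dot L=HL+c_wv,\qquad \dot v=-k_w\frac{v^2}{L}-dHv .\tag{29}
$$

We test them in the reference model, identifying $v$ with $v_0$.

Equations (19) and (28) establish the first equation asymptotically, with $c_w=\sqrt{2\chi/d}$. In particular $c_w\to\sqrt{2/d}$ for every $\alpha\le1/2$. The velocity parameter $c_wvt/L$ of Ref. [7] tends to $\max(\frac12-\alpha,0)$.

The second equation needs a correction when $d\ge2$. For $\alpha>1/2$, Eq. (28) gives $v\propto1/a$, so that $v/L=o(H)$. Equation (29) with any constant $k_w$ would then force $v=a^{-d+o(1)}$, a contradiction. For $\alpha<1/2$ it can be matched only with $k_w/c_w=(1-2d\alpha)/(1-2\alpha)$, which is singular at the transition.

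What holds for all $\alpha$ is that $Lv$ tends to a constant. Given the first VOS equation, the equation that conserves $Lv$ is

$$
\dot v=-c_w\frac{v^2}{L}-Hv .\tag{30}
$$

Thus $k_w=c_w$, and the coefficient of the Hubble friction is $1$ in every dimension.

## VI. Discussion

The late-time behavior of a precursor network is governed by the integral $\int dt/(Ma^2)$. If it diverges, the network forgets its initial state and coarsens according to Eq. (16). If it converges, the network freezes with a state-dependent amplitude. For constant mass the boundary is radiation domination, where the slow convergence makes a sharp transition look smooth.

The conclusions extend to strings and monopoles. For a field with $j\le d$ identical independent components, the Kac–Rice density of common zeros is a constant times $L^{-j}$, with the same $L$.

There are two limitations. First, Eq. (5) excludes backgrounds in which $H/M$ stays finite, such as de Sitter space with constant mass. Second, the results concern the linear theory. A quartic coupling $\lambda$ is expected to end this stage after roughly $N\sim\frac12\ln(1/\lambda)$. In applications the finite-time formulas (23) and (24) should therefore be more useful than the limiting exponent. We have not addressed the subsequent nonlinear evolution.

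## Appendix A: Estimates on the mode functions

Throughout, $\epsilon<1/600$.

### 1. Background functions

The function $w=g'/g-1$ obeys $w'=-(2+w+\nu)w-\nu$ with $w(0)=0$. At $w=\pm\epsilon$ the derivative points inward, so $|w|\le\epsilon$. It follows that $g>0$ and

$$
|w(N)|\le\int_0^Ne^{-(N-s)}|\nu(s)|\,ds .\tag{A1}
$$

Hence $|B-2|\le3\epsilon$ and $B\to2$. Next,

$$
K^2\rho=\int_0^N\frac{b(N)K^2(N)}{b(s)K^2(s)}\,ds ,
$$

and the integrand lies between the two values $e^{-(2\pm5\epsilon)(N-s)}$. Therefore

$$
K^2\rho\le1,\qquad K^2\rho\ge\tfrac13\ \text{ for }N\ge1,\qquad K^2\rho\to\tfrac12 ,\tag{A2}
$$

where the limit follows by dominated convergence.

Integrating $(K^{-2})'\le2\epsilon K^{-2}$ gives

$$
K^{-2}\le1+2\epsilon D\le e^{2\epsilon N}.\tag{A3}
$$

Define $\delta=1/(K^2\Delta)$. Equation (A3) and $K\le e^{\epsilon N}$ imply

$$
\delta\le1,\qquad D_4\le\Delta^2,\qquad e^{-N}\le C\min(\delta^2,\Delta^{-1}).\tag{A4}
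$$

Moreover $1/\delta\ge\int_0^N[K(N)/K(N-s)]^2ds$, and the integrand tends to $1$ for each fixed $s$. Fatou's lemma gives $\delta\to0$.

### 2. Damping of all modes

Define

$$
J(N)=\int_0^N\frac{x^2}{1+x^2}\,ds,\qquad W=e^{-J/34}.
$$

With $h=f'/x$, Eq. (10) reads

$$
f'=xh,\qquad h'=-xf-Gh,\qquad G=B-K'/K\in[1,3].
$$

We use the standard device of adding a small cross term to the energy:

$$
V=f^2+h^2+2\theta fh,\qquad\theta=\frac{x}{16(1+x^2)} .
$$

Since $\theta\le1/32$, the ratio $V/(f^2+h^2)$ lies between $31/32$ and $33/32$. Also $|\theta'|\le\theta$, $16\theta x=J'\le1$ and $\theta^2\le J'/256$. Differentiating,

$$
V'=-2Gh^2+2\theta x(h^2-f^2)+2(\theta'-G\theta)fh .
$$

The last term is at most $8\theta|fh|\le h^2+J'f^2/16$. Thus

$$
V'\le-\tfrac78h^2-\tfrac1{16}J'f^2\le-\tfrac1{17}J'V .
$$

Let $U(N,s)$ solve Eq. (10) with $U=1$ and $\partial_NU=0$ at $N=s$. The last inequality gives $|U(N,s)|\le2W(N)/W(s)$. Direct substitution shows that the general solution is

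$$
f(N)=f_0\,U(N,0)+f_1\int_0^Nb(s)\,U(N,s)\,ds .
$$

Since $b(s)\le e^{-3s/2}$ and $1/W(s)\le e^{s/34}$, Eq. (12) follows. It holds for all $k>0$.

### 3. The weight

Equation (A3) gives

$$
J\ge\int_0^D\frac{k^2\,d\tilde D}{1+k^2+2\epsilon k^2\tilde D}=\frac1{2\epsilon}\ln\frac{1+k^2+2\epsilon k^2D}{1+k^2}.
$$

Suppose $1\le k\le K(N)$. Then $\epsilon^{-1}\ln k\le N$, and $x(s)\ge1$ for $s\le\epsilon^{-1}\ln k$. Hence

$$
2J\ge\frac{\ln k}{\epsilon}\ge\frac1{2\epsilon}\ln\frac{1+k^2}2 .
$$

The resulting lower bound on $2J$ is trivial for $k<1$. Adding the two bounds yields

$$
3J\ge\frac1{2\epsilon}\ln\left[\epsilon(1+k^2\Delta)\right].
$$

This is the upper bound in Eq. (15), because $1/(204\epsilon)=(d+p+5)/2$. Since $J$ increases with $k$, the bound extends to any fixed multiple of the cutoff.

By Eq. (A2), $k^2\rho\ge J'/34$ for $N\ge1$, while $J(1)\le1$. Therefore

$$
e^{-k^2[R(N)-R(s)]}\le C\,\frac{W(N)}{W(s)},\qquad0\le s\le N .\tag{A5}
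$$

Setting $s=0$ gives the lower bound in Eq. (15).

### 4. Reduction to a first-order equation

For $s\le N$ we have

$$
x(s)\le x(N)e^{\epsilon(N-s)},\qquad W(s)\le W(N)e^{(N-s)/34},\qquad \frac{b(N)}{b(s)}\le e^{-3(N-s)/2}.
$$

Consequently

$$
\int_0^N\frac{b(N)}{b(s)}\,x^j(s)W(s)\,ds\le Cx^jW,\qquad j=2,4 .\tag{A6}
$$

Equation (10) can be written $(f'/b)'=-x^2f/b$. With Eqs. (12) and (A6) this gives $|f'|\le CY(b+x^2W)$.

Now let $r=f'+k^2\rho f-f_1b$. Equations (10) and (11) imply

$$
r'+Br=k^2\rho f',\qquad r(0)=0 .
$$

Using $k^2\rho\le x^2$, Eq. (A6) and $\int_0^Nx^2ds=k^2D$, we find

$$
|r|\le CY\left(k^2Db+x^4W\right)\le CY\left(k^2e^{-N}+x^4\right)W .\tag{A7}
$$

Together with $b\le e^{-N}W$, this proves Eq. (14).

Finally, integrating $f'+k^2\rho f=f_1b+r$ gives

$$
f=f_0e^{-k^2R}+\int_0^Ne^{-k^2[R(N)-R(s)]}\,(f_1b+r)\,ds .
$$

By Eqs. (A5) and (A7), the term containing $r$ is at most $CY(k^2+k^4D_4)W$. In the term containing $b$, replace the kernel by $e^{-k^2R(N)}$. Since $1-e^{-k^2R(s)}\le k^2D(s)$, the error is at most

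$$
CYk^2W(N)\int_0^\infty\frac{bD}{W}\,ds\le CYk^2W(N).
$$

Extending the integral of $b$ to infinity costs at most $CYe^{-N}W$. This proves Eq. (13).

## Appendix B: Moments of the spectrum

Constants may now also depend on the bounds in (ii). We write $X\asymp Z$ when $X/Z$ lies between two positive constants.

### 1. Two-sided bounds

Let $F=P/g^2=\langle f^2\rangle$ and

$$
I_j=\int_{k\le K}\frac{d^dk}{(2\pi)^d}\,k^jF,\qquad\Omega=(1+k^2\Delta)^{-(d+5)} .
$$

Assumption (ii) gives $\langle Y^2\rangle\le C(1+k^2)^p$ and $\langle z^2\rangle=S_0+O\big(k^2(1+k^2)^p\big)$, with $S_0>0$. Equations (12), (13) and (15) then give, for $k\le K$,

$$
F\le C\Omega,\qquad\big|F-S_0e^{-2k^2R}\big|\le C\left(e^{-N}+k^2+k^4D_4\right)\Omega .\tag{B1}
$$

For $0\le j\le8$ we have $\int d^dk\,k^j\Omega\le C\Delta^{-(d+j)/2}$.

Since $R\le\Delta$ and $D_4\le\Delta^2$, there are constants $c_1\le1$ and $N_0\ge2$ such that $F\ge S_0/2$ whenever $k^2\le c_1/\Delta$ and $N\ge N_0$. This ball lies inside the cutoff because $\delta\le1$. Hence, for $N\ge N_0$ and $j=0,2,4$,

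$$
I_j\asymp\Delta^{-(d+j)/2},\qquad L^2\asymp a^2\Delta,\qquad\chi\asymp1 .\tag{B2}
$$

The lower bound on $\chi$ holds because the ball carries a fixed fraction of the total weight, with a density comparable to the uniform one. The variance of $k^2$ is therefore at least of order $\Delta^{-2}$.

### 2. Coarsening and freezing

Equation (A2) implies $R\asymp\Delta$ for $N\ge2$. We integrate Eq. (B1) and extend the Gaussian integral beyond $K$, at a relative cost $O(\delta)$. This gives

$$
I_j=S_0\int\frac{d^dk}{(2\pi)^d}\,k^je^{-2k^2R}\;[1+O(\eta)],\qquad\eta=\frac1\Delta+\frac{D_4}{\Delta^2}+\delta .\tag{B3}
$$

Evaluating the Gaussian moments and using Eq. (B2),

$$
L^2=4a^2R\,[1+O(\eta)],\qquad\chi=1+O(\eta).\tag{B4}
$$

*Suppose $D\to\infty$.* We have $2R'/D'=2K^2\rho\to1$ and $D_4'/(\Delta^2)'=\delta/2\to0$. L'Hôpital's rule gives $2R/D\to1$ and $\eta\to0$, which proves Eq. (16).

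*Suppose $D$ is bounded.* Then $K\to\infty$, because $\delta\to0$. For each $k$, Eqs. (12) and (14) give $|f'|\le C_kY(e^{-N}+K^{-2})$ at late times, and this is integrable. So $F$ converges pointwise. By Eq. (B1) and dominated convergence the $I_j$ converge, and by Eq. (B2) the limits of $I_j$ and $\chi$ are positive. This proves Eq. (17).

*Suppose $a$ and $M$ are nondecreasing.* Then $K\ge1$, so $D_4\le D$ and $\eta\le3/\Delta$. Also $0\le\nu\le dK'/K$, so $\int_0^\infty\nu K^{-2}ds\le d/2$. Equation (A1) and the monotonicity of $K$ give the same bound for $\int_0^\infty|w|K^{-2}ds$. Integrating the equation for $\rho$, with $B-2=\nu+2w$,

$$
|2R-D|=\left|\rho+\int_0^N(\nu+2w)\rho\,ds\right|\le1+\frac{3d}2 .
$$

With Eq. (B4), this proves Eq. (18).

### 3. Time derivative and velocity

Equations (12), (14) and (A4) give, for $j=0,2$,

$$
I_j'=-2\rho I_{j+2}+O\big(\delta^2\Delta^{-(d+j)/2}\big).
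$$

The error includes the term from the moving cutoff, which is at most

$$
CK^{d+j}\delta^{\,d+5}=C\Delta^{-(d+j)/2}\,\delta^{\,d+5-(d+j)/2}.
$$

By Eq. (6), $I_4/I_2-I_2/I_0=2\chi a^2/L^2$. Since $(ML)^{-2}\asymp\delta$, we obtain

$$
\frac{\dot L}L-H=2K^2\rho\,\frac{\chi}{ML^2}\,[1+O(\delta)] .\tag{B5}
$$

This proves Eq. (19).

For the velocity, use the norm $\|f\|^2=\int_{k\le K}d^dk\,\langle f^2\rangle/(2\pi)^d$. Since $\dot\phi_k=M(g'f+gf')$,

$$
\sigma_*=Mg\,\min_{c\in\mathbb R}\|f'-cf\| .
$$

By Eq. (14), replacing $f'$ with $-k^2\rho f$ changes the minimum by $O(\delta^2I_0^{1/2})$. After the replacement the minimum equals

$$
\rho\,I_0^{1/2}\Big[\overline{k^4}-\big(\overline{k^2}\big)^2\Big]^{1/2}=\rho\,I_0^{1/2}\sqrt{2d\chi}\,\frac{a^2}{L^2}\asymp\delta\,I_0^{1/2}.
$$

With $\sigma=gI_0^{1/2}$ we conclude that

$$
v_0=2K^2\rho\,\frac{\sqrt{d\chi/2}}{ML}\,[1+O(\delta)],
$$

which proves Eq. (28).

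### 4. Uniformity in the reference model

Fix $m$, $\tau$, $t_0$ and $t_{\rm pt}$, and let $\alpha$ range over $[0,1]$. Both $\nu$ and $K'/K$ are $O(1/t)$ uniformly, so a single $t_1$ works for all $\alpha$. The bounds in (ii) at $t_1$ are uniform as well, because the coefficients of Eq. (3) and the initial data are uniformly controlled on $[t_0,t_1]$.

The functions $a$ and $M$ are nondecreasing, and $M\to m$ exponentially. Hence

$$
D=\frac1m\int_{t_{\rm pt}}^t\frac{dt'}{a^2}+O(1),
$$

and Eq. (18) becomes Eq. (23).

Equation (A1) gives $w=O(1/t)$. Then

$$
(K^2\rho)'=1-\left[2+O(1/t)\right]K^2\rho ,
$$

so $2K^2\rho=1+O(1/t)$. Finally, $1/t$, $\delta$, $\chi-1$ and the relative error in Eq. (23) are all $O(1/\Delta)$. Inserting these estimates into Eq. (B5) proves Eq. (24).
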